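# The Linear Multiplet and All-Order Gauge Sectors with Charged Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a pure gauge sector with a simple group, a Wilson lagrangian is known in which the linear multiplet gives the physical gauge coupling to all orders. This paper constructs the corresponding lagrangian for a product gauge group with arbitrary chiral matter, Yukawa couplings and moduli-dependent thresholds. It is unique once a renormalization condition is chosen, and all its terms beyond one loop are invariant under target-space duality. For a simple group with a non-zero one-loop beta function and no Yukawa couplings, every loop coefficient is given explicitly. A two-loop obstruction is also found: when matter is charged under two running gauge factors, the factors cannot each have their own linear multiplet as coupling field.

## 1. The gauge coupling field

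In four-dimensional heterotic vacua, the strength of every gauge interaction is set by the scalar of one linear multiplet $L$. Let the gauge group be $G=\prod_aG_a$, with levels $k_a>0$ and no gauge anomalies. The factors are simple, except possibly for one $U(1)$. The gauge-invariant superfield is

$$\hat L=L-2\sum_ak_a\Omega_a ,$$

where $\Omega_a$ are the Chern–Simons superfields.

We use the superconformal conventions of Derendinger [1]. The compensator is $S_0$, the moduli $\Phi$ have Kähler function $\hat K$, and $Q$ denotes massless matter. Define the Kähler-invariant quantities

$$N=S_0\bar S_0e^{-\hat K/3},\qquad u=4\sqrt2\,\pi^2\Big(\frac{\hat L}{N}\Big)^{-3/2},\qquad x=\frac1u . \tag{1}$$

The function $U$ of [1] is $u/8\pi^2$. To lowest order in $Q$, the Wilson lagrangian has the form

$$\mathcal L_W=\Big[H+N\,\bar Q\,z_We^VQ\Big]_D+\Big[\tfrac16S_0^3\,Y_{ijk}(\Phi)Q^iQ^jQ^k+\frac1{32\pi^2}\sum_af_a(\Phi)W_aW_a\Big]_F , \tag{2}$$

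where $H$ and $z_W$ depend on $\hat L$, $N$ and the moduli. Its gauge couplings are

$$\frac{8\pi^2}{g_{W,a}^2}=k_as+\mathrm{Re}f_a,\qquad s=16\pi^2\frac{\partial H}{\partial\hat L}. \tag{3}$$

In the dual chiral theory, $s$ is the real part of the suitably normalized dilaton. At string tree level [2], $H=-\hat Lu/8\pi^2$ and $s=u$. The tree-level matter metric is $z_W=u^{1/3}Z_0(\Phi,\bar\Phi)$, with $Z_0$ positive.

For a simple group with Casimir $c$ and no matter, anomaly cancellation gives [3,4,1]

$$H_{\rm pure}=-\frac{\hat Lu}{8\pi^2}+\frac{3c}{32\pi^2}\,\hat L\log\frac{\hat Le^{\hat K/3}}{\mu^2}. \tag{4}$$

This lagrangian has two all-order properties. The physical coupling at the scale $\mu$ is the tree-level function, $8\pi^2/g^2(\mu)=u$. Varying $\mu$ at fixed Wilson coupling gives the beta function of Novikov, Shifman, Vainshtein and Zakharov (NSVZ) [5].

The extension to a string gauge sector with charged matter and a non-simple group is left open in [1]. The closest later work is by Ambrosetti, Arnold, Derendinger and Hartong [6]. They develop the construction in global supersymmetry for a simple group, and briefly consider $N=2$ and matter systems. For general string gauge sectors, the one-loop Green–Schwarz term is known [7,8], as is the exact relation between Wilson and physical couplings in the chiral formulation [9,10]. We take this relation as input and determine all the higher terms of $H$.

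As in [1], gravity, the dilaton and the moduli are classical backgrounds. "All orders" refers to formal power series in the couplings. Since a mass scale carries Weyl weight, we write

$$\mu^2=e^{-2\tau}N ,$$

with $\tau$ a real number. For each $\tau$, (2) is then an ordinary superconformal lagrangian. Derivatives with respect to $\hat L$ are taken at fixed $N$, $\tau$ and $\Phi$.

## 2. Wilson and physical couplings with charged matter

For a matrix $X$ acting on $Q$ and commuting with $G$, let $\mathrm{tr}_aX$ be the trace of $X$ times the square of one generator of $G_a$. Let $c_a$ be the adjoint Casimir and $C_a$ the Casimir matrix on $Q$. Put

$$T_a=\mathrm{tr}_a1,\qquad b_a=3c_a-T_a,\qquad u_a=\frac{8\pi^2}{g_a^2(\mu)},$$

where $g_a(\mu)$ is the physical coupling.

We use the all-order relation of Shifman and Vainshtein [9] in the supergravity form of Kaplunovsky and Louis (eq. (2.8) of the second paper in [10]):

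$$u_a=k_as+\mathrm{Re}f_a-\frac{b_a}2\log\frac{M_P^2}{\mu^2}+\frac{T_a-c_a}2K+c_a\log u_a-\mathrm{tr}_a\log Z_{\rm eff}(\mu). \tag{5}$$

Here $K$ is the full Kähler potential of the dual chiral theory and $Z_{\rm eff}$ is the running matter metric. Numerical constants are absorbed in $f_a$. We work in a renormalization scheme in which (5) holds; such schemes are studied in [11,12].

The potential $K$ depends on the unknown $H$ through a Legendre transformation. This dependence can be removed. The Einstein-frame condition is $M_P^2=Ne^{(\hat K-K)/3}$, and the running counterpart of $z_W$ is $z=e^{(\hat K-K)/3}Z_{\rm eff}$. In these variables, the coefficient of $K-\hat K$ in (5) is

$$\frac{b_a}6+\frac{T_a-c_a}2-\frac{T_a}3=0 .$$

Hence $H$ enters only through $s$:

$$u_a-c_a\log u_a+\mathrm{tr}_a\log z=k_as+\mathrm{Re}f_a+\frac{T_a-c_a}2\hat K-b_a\tau . \tag{6}$$

The physical Yukawa couplings $y$ are likewise independent of $K-\hat K$. They equal $e^{\hat K/2}Y$ with a factor $z^{-1/2}$ on each index.

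Let $D=\mu\,d/d\mu$ at fixed $s$, $N$ and $\Phi$, so that $D\tau=-1$. If the bare matter metric does not depend on $\mu$, then

$$Dz=-z\gamma,\qquad \gamma=-2\sum_a\frac{C_a}{u_a}+\frac{\bar yy}{16\pi^2}+\dots \tag{7}$$

The anomalous dimension $\gamma$ is a flavour-covariant power series in the $1/u_a$ and in pairs $y,\bar y$, without constant term, and $z\gamma$ is hermitian. Its higher coefficients can be left unspecified. Applying $D$ to (6) gives the NSVZ equations

$$Du_a=B_a\equiv\frac{b_a+\mathrm{tr}_a\gamma}{1-c_a/u_a}. \tag{8}$$

The $u_a$ in general run at different rates, so only one combination of them can be identified with $u$. Choose weights $\omega_a\ge0$ with $\sum_a\omega_ak_a=1$. For any quantities $v_a$, write

$$\langle v\rangle=\sum_a\omega_av_a,\qquad v_a^\perp=v_a-k_a\langle v\rangle .$$

The renormalization condition that generalizes the one in [1] is

$$\sum_a\omega_au_a=u\qquad\text{for all }\mu . \tag{9}$$

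Equation (7) also needs a boundary value. The string scale is $M_s^2=Nu^{-2/3}$, a numerical multiple of $\hat L$. Define

$$t=\log\frac{M_s}{\mu}=\tau-\frac13\log u .$$

We specify the matter kinetic term by its renormalized value at this scale:

$$z\big|_{t=0}=u^{1/3}Z(x),\qquad Z(x)=Z_0+xZ_1+x^2Z_2+\dots \tag{10}$$

The hermitian matrices $Z_n(\Phi,\bar\Phi)$ commute with $G$. For $n\ge1$ they are finite string corrections. Like $\hat K$, $f_a$ and $Y$, they are data of the vacuum.

The problem is to find $H$, $u_a$ and $z$ satisfying (3), (6), (7), (9) and (10). We require a loop expansion. This means that $xH/\hat L$, $xu_a$ and $u^{-1/3}z$ are power series in $x$ with coefficients polynomial in $t$, beginning with their tree-level values $-1/8\pi^2$, $k_a$ and $Z_0$.

## 3. One loop: thresholds and the Green–Schwarz term

Write

$$u_a=u\,(k_a+\eta_a),\qquad z=u^{1/3}\zeta ,$$

and substitute in (6). Both sides contain $-\frac13b_a\log u$, and these terms cancel. This is the known reason why the couplings unify at the string scale [8,10]. Define

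$$\delta_a=\mathrm{Re}f_a+\frac{T_a-c_a}2\hat K-\mathrm{tr}_a\log Z_0+c_a\log k_a ,$$

$$R_a=\mathrm{tr}_a\log(Z_0^{-1}\zeta)-c_a\log(1+\eta_a/k_a). \tag{11}$$

What remains of (6) is

$$u\eta_a+R_a=k_a(s-u)+\delta_a-b_at .$$

Condition (9) reads $\langle\eta\rangle=0$. Separating the average from the remainder, (6) and (9) are together equivalent to

$$s=u+\langle b\rangle t-\langle\delta\rangle+\langle R\rangle , \tag{12}$$

$$\eta_a=x\big(\delta_a^\perp-b_a^\perp t-R_a^\perp\big). \tag{13}$$

These equations are exact. Since $R_a=O(x)$, dropping it gives the one-loop results of [7,8,10]. The $\delta_a^\perp$ are the threshold corrections, and $\langle\delta\rangle$ determines the Green–Schwarz term.

A target-space duality acts by a Kähler transformation and a holomorphic linear redefinition of $Q$. The $Z_n$ transform as metrics, and $e^{\hat K/2}Y$ transforms as a tensor up to a phase. For the one-loop couplings to be invariant, the anomaly must be universal:

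$$\delta_a\to\delta_a+k_a\,\mathrm{Re}\,\chi(\Phi), \tag{14}$$

with $\chi$ holomorphic. We assume (14) whenever we speak of such a symmetry.

## 4. An arbitrary gauge sector to all orders

Equations (8) and (9) imply $Du=\langle B\rangle$. On functions of $x$ and $t$, the flow must therefore be

$$D=-\Big(1+\frac x3\langle B\rangle\Big)\partial_t-x^2\langle B\rangle\,\partial_x . \tag{15}$$

Equations (7) and (10) then become

$$\zeta=Z(x)+\int_0^tdt'\;\frac{\zeta\big(\gamma+\frac x3\langle B\rangle\big)-x^2\langle B\rangle\,\partial_x\zeta}{1+\frac x3\langle B\rangle}. \tag{16}$$

Equations (13) and (16) form a closed system for $(\eta,\zeta)$, in which $H$ no longer appears.

To solve it, regard the right-hand sides as a map on series with $\eta=O(x)$ and $\zeta=Z_0+O(x)$. We have $1/u_a=x/(k_a+\eta_a)$. Each pair $y,\bar y$ contains three factors $z^{-1}$, and hence one factor $x$. Thus $\gamma$ is $x$ times a power series in $x$, $\eta$ and $\zeta-Z_0$. The operator $x^2\partial_x$ also raises the order in $x$ by one.

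It follows that two inputs which agree modulo $x^n$ have images which agree modulo $x^{n+1}$. The map has exactly one fixed point, and iteration from $(0,Z_0)$ determines one more order at each step. The iteration keeps $\eta$ real and $\zeta$ hermitian.

The powers of $t$ can be bounded in the same way. Let $\mathcal R$ be the ring of series $\sum_nx^np_n(t)$ with $\deg p_n\le n$. If $\eta$ and $\zeta$ have entries in $\mathcal R$, the right-hand side of (13) lies in $\mathcal R$. The integrand of (16) lies in $x\mathcal R$, so its integral lies in $\mathcal R$. The fixed point therefore lies in $\mathcal R$, and

$$\langle R\rangle=\sum_{n\ge1}x^nr_n(t),\qquad\deg r_n\le n . \tag{17}$$

So far the conditions are only necessary. To prove that they are sufficient, take this fixed point, define $s$ by (12), and define $D$ by (15). Equations (6), (7), (9) and (10) then hold, and $D\tau=-1$. It remains to show that $D$ leaves $s$ fixed. Applying $D$ to (6) gives

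$$Du_a=B_a+\frac{k_a\,Ds}{1-c_a/u_a}.$$

Average this equation and use $Du=\langle B\rangle$. The result is

$$Ds\;\sum_a\frac{\omega_ak_a}{1-c_a/u_a}=0 .$$

The sum is $1+O(x)$, so $Ds=0$. Since $\partial s/\partial u=1+O(x)$ at fixed $\tau$, this identifies $D$ as the scale derivative at fixed $s$. Each of the equations (8) follows.

The last step is to integrate (3). At fixed $N$ and $\tau$, we have $x\propto\hat L^{3/2}$ and $t=\frac12\log\hat L+{\rm const}$. Hence

$$\frac{\partial}{\partial\hat L}\big[\hat L\,x^nh(t)\big]=\tfrac12\,x^n\,(3n+2+\partial_t)\,h(t).$$

For every integer $n$, the operator $3n+2+\partial_t$ is invertible on polynomials. Equation (12) therefore has exactly one primitive with a loop expansion:

$$\boxed{\;H=\frac{\hat L}{16\pi^2}\Big[-2u+\langle b\rangle\big(t-\tfrac12\big)-\langle\delta\rangle+\sum_{n\ge1}x^nh_n(t)\Big],\qquad h_n=2\sum_{l=0}^n\frac{(-\partial_t)^l\,r_n}{(3n+2)^{l+1}}\;} \tag{18}$$

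Now apply a target-space duality. By (14), $\delta_a^\perp$ is invariant, and the system (13), (16) is covariant. Uniqueness of its solution implies that $\zeta$ transforms as a metric and that $\eta_a$ is invariant. Then $R_a$, $h_n$ and all the physical couplings are invariant. The whole variation of $H$ is the one-loop term $-\hat L\,\mathrm{Re}\chi/16\pi^2$. We have proved the main result:

> *For any gauge group, matter representation and data $\hat K,f_a,Y,Z$ as above, and for each choice of weights in (9), there is exactly one $H$ with a loop expansion that solves (3), (6), (7), (9) and (10). It is given by (18). At fixed Wilson couplings, every physical gauge coupling obeys its NSVZ equation to all orders. The $(n+1)$-loop coefficient $h_n$ has degree at most $n$ in $t$, requires $\gamma$ only through $n$ loops, and is invariant under target-space duality.*

The first new term can be written out. Let $\gamma=x\gamma_1+O(x^2)$. By (8), the two-loop beta-function coefficients, evaluated on the tree-level couplings, are

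$$b_a'=\frac{c_ab_a}{k_a}+\mathrm{tr}_a\gamma_1 .$$

One iteration of (16) gives

$$\zeta=Z_0+x\big[Z_1+tZ_0\big(\gamma_1+\tfrac13\langle b\rangle\big)\big]+O(x^2).$$

Insert this and (13) in (11), and use $T_a=3c_a-b_a$. Then $r_1=r_{10}+r_{11}t$, with

$$r_{10}=\sum_a\omega_a\Big[\mathrm{tr}_a(Z_0^{-1}Z_1)-\frac{c_a\delta_a^\perp}{k_a}\Big],\qquad r_{11}=\langle b'\rangle-\tfrac13\langle b\rangle^2 .$$

The two-loop term is

$$H^{(2)}=\frac{\hat L}{40\pi^2u}\Big[r_{10}+\big(\langle b'\rangle-\tfrac13\langle b\rangle^2\big)\big(t-\tfrac15\big)\Big]. \tag{19}$$

The coefficient of the logarithm is scheme independent. A lagrangian of the form (4), with any choice of one-loop coefficients, therefore fails at two loops unless $3\langle b'\rangle=\langle b\rangle^2$.

For a pure simple group with $k=1$, we have $b=3c$ and $b'=3c^2$, so this condition holds. In fact $\eta$ and $R$ vanish identically. With $f=0$, (18) reduces to (4) up to a constant rescaling of $\mu$.

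## 5. A simple gauge group: explicit solution and duality

Take $G$ simple, with $k=1$, $Y=0$ and $b\neq0$. The matter is arbitrary, with irreducible components of index $T_i$ and Casimir $C_i$. Define

$$p_i=\frac{2C_i}b,\qquad m=c-\sum_iT_ip_i,\qquad\nu=m-\frac b3=\sum_iT_i\Big(\frac13-\frac{2C_i}b\Big). \tag{20}$$

In this case a choice of scheme removes the higher coefficients of $\gamma$. Along the flow, (7) and (8) give $d\log z_i/du=p_ix+O(x^2)$. There are thus power series $\varphi_i(x)=O(x)$ such that $z_iu^{-p_i}e^{-\varphi_i}$ does not run. Make the finite renormalization

$$u'-m\log u'=u-m\log u+\sum_iT_i\varphi_i,\qquad z_i'=z_i\,(u'/u)^{p_i}e^{-\varphi_i}.$$

The first equation has a unique series solution $u'=u+O(x)$. Substitution shows that

$$u'-c\log u'+\sum_iT_i\log z_i'=u-c\log u+\sum_iT_i\log z_i ,$$

so (6) is preserved. Changes of scheme with this property are described in [12,13].

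We now drop the primes and impose (9) and (10) in the new scheme. Since $z_iu^{-p_i}$ does not run, (6) gives

$$Du=\frac b{1-mx},\qquad\gamma_i=-\frac{2C_ix}{1-mx}. \tag{21}$$

The first equation has the form of the $C$-scheme of [14], whose analogy with NSVZ schemes is discussed in [13].

By (21), the quantity $u-m\log u+b\tau=u-\nu\log u+bt$ is annihilated by $D$. So is the series $u_*=u+bt+O(x)$ defined by

$$u_*-\nu\log u_*=u-\nu\log u+bt . \tag{22}$$

A series annihilated by $D$ is determined by its value at $t=0$. Indeed, by (15), the lowest coefficient of the difference of two such series is independent of $t$, so it vanishes if it vanishes at $t=0$. Comparing with (12) at $t=0$, where $u_*=u$, we find

$$s=u_*-\delta+\mathrm{tr}_G\log\big[Z_0^{-1}Z(1/u_*)\big]. \tag{23}$$

This holds for arbitrary matching data.

To display the terms generated by running, set $Z=Z_0$ in this scheme. The difference $v=u_*-u$ obeys $v=bt+\nu\log(1+xv)$. Lagrange inversion gives

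$$v=bt+\sum_{j\ge1}\frac{\nu^j}{j!}\,\partial_q^{\,j-1}\big[\log(1+xq)\big]^j\Big|_{q=bt}.$$

Let $\mathsf S_{n,j}$ be the signed Stirling numbers of the first kind, defined by $[\log(1+q)]^j/j!=\sum_n\mathsf S_{n,j}\,q^n/n!$. Then

$$r_n(t)=\sum_{j=1}^n\mathsf S_{n,j}\,\nu^j\,\frac{(bt)^{n-j+1}}{(n-j+1)!}. \tag{24}$$

> *Equations (18) and (24) give every loop coefficient of $H$. Beyond one loop, the matter content enters only through the two numbers $b$ and $\nu$. The series stops at one loop if and only if $\nu=0$.*

The first two coefficients are $r_1=\nu bt$ and $r_2=\nu^2bt-\frac12\nu b^2t^2$. The first agrees with (19), because $b'=bm$. For $SU(N_c)$ with $N_f$ flavours,

$$\nu=\frac{N_f\,(3-N_cN_f)}{3N_c\,(3N_c-N_f)} .$$

Among these theories with $0<N_f\neq3N_c$, only $SU(3)$ with one flavour has a lagrangian of the form (4).

The duality relation can also be inverted. With $Z=Z_0$, equations (22) and (23) give

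$$u-m\log u=\sigma,\qquad\sigma\equiv s+\delta-\nu\log(s+\delta)-b\tau .$$

As with running couplings in QCD, the solution is a Lambert function [15]:

$$u=-m\,W\!\Big(-\frac1me^{-\sigma/m}\Big),\qquad\hat L=N\Big(\frac{4\sqrt2\,\pi^2}u\Big)^{2/3}. \tag{25}$$

Weak coupling selects the branch $W_{-1}$ for $m>0$ and $W_0$ for $m<0$. For $m=0$, $u=\sigma$. The Legendre transformation $-\frac32Ne^{(\hat K-K)/3}=H-s\hat L/16\pi^2$ then yields

$$K=\hat K+2\log u-3\log\Big[u+\frac b6+\frac13\sum_{n\ge1}x^n(r_n-h_n)\Big]+{\rm const}. \tag{26}$$

For $\nu=0$ the sum is absent. Equations (25) and (26) then give a closed form for the dual chiral theory, which is left as a series in [1].

## 6. Several linear multiplets: a two-loop obstruction

Condition (9) identifies only one average of the couplings with a linear multiplet. Supergravity allows several such multiplets [16], so one may try to use $\hat L_a=L_a-2\Omega_a$ for each factor, with

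$$\hat L_a/N={\rm const}\times u_a^{-\alpha}\qquad\text{for all }a\text{ and }\mu,\qquad\alpha>0 . \tag{27}$$

The identification in [1] has $\alpha=2/3$. The globally supersymmetric one in [6] has $\alpha=1$.

Take $Y=0$. If no multiplet is charged under two factors, the equations (6) and (7) decouple. The sum of the functions (18) for the individual factors then realizes (27) with $\alpha=2/3$.

Suppose instead that some multiplet is charged under two factors whose coefficients $b_a$ are not both zero. We assume only (27) and that the Wilson couplings $\partial H/\partial\hat L_a$ are constant along the flow. The bare matter metric is arbitrary, and no loop expansion of $H$ is required. The beta functions may be formal series or smooth functions, since only their first two orders matter.

Let $J(\lambda)=1+\sum_{k\ge1}\lambda^kJ_k$ be the Jacobian matrix of the flow of the $\hat L_a$ under $\mu\to e^\lambda\mu$. Let $\mathsf G(\lambda)$ be the Hessian of $H$ with respect to the $\hat L_a$ along this flow. Differentiating the constancy condition with respect to the initial point gives

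$$\mathsf G(\lambda)J(\lambda)=\mathsf G(0).$$

Hence $J^T\mathsf G(0)=J^T\mathsf G(\lambda)J$ is symmetric, and

$$J_k^T\,\mathsf G(0)=\mathsf G(0)\,J_k\qquad\text{for all }k . \tag{28}$$

The condition for $k=1$ resembles the integrability conditions for gradient flow [17]. Here all the $J_k$ must be self-adjoint for the same form, which is much more restrictive.

Two consequences of (28) do not involve $H$. If $\mathsf G(0)$ is invertible, transposition gives $\mathrm{Tr}\,J_1J_2J_3=\mathrm{Tr}\,J_3J_2J_1$, that is,

$$\mathrm{Tr}\big([J_1,J_2]J_3\big)=0 . \tag{29}$$

If $\mathsf G(0)$ is definite, the skew-adjoint matrix $[J_1,J_2]$ has imaginary eigenvalues, so

$$\mathrm{Tr}\,[J_1,J_2]^2\le0 . \tag{30}$$

We evaluate both traces at weak coupling, with all $x_a=1/u_a$ of order $\varepsilon$. Equations (7) and (8) give

$$Du_a=b_a+c_ab_ax_a-2\sum_dM_{ad}x_d+O(\varepsilon^2),\qquad M_{ad}=\mathrm{tr}_aC_d\ge0 .$$

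For $a\ne d$, $M_{ad}$ and $M_{da}$ are positive exactly when some multiplet is charged under both factors. Put

$$\xi_a=b_ax_a,\qquad P_a=1+\lambda\xi_a,\qquad e_{ad}=2M_{ad}x_d^2,\qquad\rho=\alpha+1 .$$

At leading order $u_a(\lambda)=u_aP_a$. The contribution of another factor $d$ to $u_a(\lambda)$ is $-2M_{ad}\int_0^\lambda d\lambda'/(u_d+b_d\lambda')$. Its derivative with respect to $u_d$ is $e_{ad}\lambda/P_d$.

Conjugate $J$ by the diagonal matrix $d\hat L_a/du_a$ at the initial point, which does not affect the traces. By (27), the entries become $(u_a(\lambda)/u_a)^{-\rho}\,\partial u_a(\lambda)/\partial u_d$. Thus

$$J_{aa}\simeq P_a^{-\rho},\qquad J_{ad}\simeq e_{ad}\,\lambda P_a^{-\rho}P_d^{-1}\quad(a\neq d). \tag{31}$$

The diagonal entries of $J_k$ are $O(\varepsilon^k)$ and the others are $O(\varepsilon^{k+1})$. In each case the error in (31) is one order higher.

In the trace (29), terms with fewer than two off-diagonal factors vanish, and terms with three are $O(\varepsilon^9)$. The leading contribution is therefore a sum over $2\times2$ blocks.

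For $2\times2$ matrices, $\mathrm{Tr}([X,X']X'')$ is alternating and vanishes when one argument is the identity. Evaluation on a basis shows that it equals the determinant of the three vectors $(X_{11}-X_{22},X_{12},X_{21})$. The block $(a,d)$ thus contributes $e_{ad}e_{da}\mathcal W$, where $\mathcal W$ is the determinant of the coefficients of $\lambda,\lambda^2,\lambda^3$ in

$$P_a^{-\rho}-P_d^{-\rho},\qquad\lambda P_a^{-\rho}P_d^{-1},\qquad\lambda P_d^{-\rho}P_a^{-1}.$$

Multiply all three functions by $P_a^\rho$ and change the variable to $\theta=\lambda/P_d$. Both operations act on the coefficients by triangular matrices with unit diagonal, so they preserve $\mathcal W$. With $\kappa=\xi_a-\xi_d$, the functions become $1-(1+\kappa\theta)^\rho$, $\theta$ and $\theta(1+\kappa\theta)^\alpha$. Therefore

$$\mathcal W=\det\begin{pmatrix}-\rho\kappa&-\frac12\rho\alpha\kappa^2&-\frac16\rho\alpha(\alpha-1)\kappa^3\\[2pt]1&0&0\\[2pt]1&\alpha\kappa&\frac12\alpha(\alpha-1)\kappa^2\end{pmatrix}=\frac{\alpha^2(\alpha^2-1)}{12}\,\kappa^4 .$$

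Summing over blocks gives

$$\mathrm{Tr}\big([J_1,J_2]J_3\big)=\frac{\alpha^2(\alpha^2-1)}3\,\Xi+O(\varepsilon^9), \tag{32}$$

where

$$\Xi=\sum_{a<d}M_{ad}M_{da}\,x_a^2x_d^2\,(b_ax_a-b_dx_d)^4 .$$

No term of $\Xi$ is negative. Under our hypothesis, $\Xi$ is positive and of order $\varepsilon^8$ along any generic ray in the space of couplings. For $\alpha\neq1$ this contradicts (29).

For $\alpha=1$, (31) gives, for $a\neq d$,

$$[J_1,J_2]_{ad}\simeq e_{ad}\,\kappa\,\big[2(2\xi_a+\xi_d)-3(\xi_a+\xi_d)\big]=e_{ad}\,\kappa^2 .$$

The errors and the diagonal entries are $O(\varepsilon^5)$. Hence $\mathrm{Tr}[J_1,J_2]^2=8\,\Xi+O(\varepsilon^9)$, which contradicts (30). We conclude:

> *Let $Y=0$, and let some multiplet be charged under two factors whose one-loop coefficients are not both zero. Suppose $H$ realizes (27) with scale-independent Wilson couplings. Along a generic ray, at sufficiently weak coupling, its Hessian is singular if $\alpha\neq1$ and is not definite if $\alpha=1$.*

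For $\alpha=2/3$ the tree-level Hessian is diagonal and negative, so no series of loop corrections can realize (27). For $\alpha=1$ in global supersymmetry, minus the Hessian is proportional to the kinetic matrix of the linear multiplets [6]. The theory would then have a ghost or a degenerate kinetic term.

## 7. Conclusions

The all-order construction with a linear multiplet extends to string gauge sectors with a product group, arbitrary chiral matter, Yukawa couplings and thresholds. Given the exact relation (5) and the matching data of the vacuum, the result is the unique function (18). Its only duality-variant part is the one-loop Green–Schwarz term.

The pure gauge lagrangian is an exceptional case in which the series terminates. In general a two-loop logarithm is required, with the scheme-independent coefficient $\langle b'\rangle-\frac13\langle b\rangle^2$. For a simple group with $b\ne0$ and no Yukawa couplings, (23) and (24) determine the whole series from one-loop group theory and the matching data.

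These statements concern the gauge and matter sector in a classical background. As in [1], $\hat L$ is a running field and its own kinetic term depends on $\mu$. The finite string corrections $f_a$ and $Z_n$ must be supplied by a string calculation.

Finally, the use of a single linear multiplet matters. With one multiplet, (3) can always be integrated. With one per factor, as in (27), integrability is a real constraint. For theories without Yukawa couplings in which every factor runs at one loop, the identification of [1] can be made factor by factor if and only if no matter is charged under two factors.

## References

1. J.-P. Derendinger, *The Linear Multiplet and Quantum String Effective Actions*, hep-th/9412086.
2. S. Cecotti, S. Ferrara and M. Villasante, Int. J. Mod. Phys. A2 (1987) 1839.
3. J.-P. Derendinger, S. Ferrara, C. Kounnas and F. Zwirner, Phys. Lett. B271 (1991) 307.
4. J.-P. Derendinger, F. Quevedo and M. Quirós, hep-th/9402007.
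5. V. A. Novikov, M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B229 (1983) 381.
6. N. Ambrosetti, D. Arnold, J.-P. Derendinger and J. Hartong, arXiv:1607.08646; J.-P. Derendinger, arXiv:1609.00164.
7. J.-P. Derendinger, S. Ferrara, C. Kounnas and F. Zwirner, Nucl. Phys. B372 (1992) 145; G. Lopes Cardoso and B. A. Ovrut, Nucl. Phys. B369 (1992) 351.
8. M. K. Gaillard and T. R. Taylor, hep-th/9202059.
9. M. A. Shifman and A. I. Vainshtein, Nucl. Phys. B277 (1986) 456.
10. V. Kaplunovsky and J. Louis, Nucl. Phys. B422 (1994) 57; *On Gauge Couplings in String Theory*, hep-th/9502077.
11. K. V. Stepanyantz, arXiv:2007.11935.
12. D. S. Korneev, D. V. Plotnikov, K. V. Stepanyantz and N. A. Tereshina, arXiv:2108.05026.
13. I. O. Goriachuk, A. L. Kataev and K. V. Stepanyantz, arXiv:1808.02050; I. O. Goriachuk and A. L. Kataev, arXiv:2005.03445.
14. D. Boito, M. Jamin and R. Miravitllas, Phys. Rev. Lett. 117 (2016) 152001.
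15. R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey and D. E. Knuth, Adv. Comput. Math. 5 (1996) 329, which also gives the Stirling-number expansion of $W$; E. Gardi, G. Grunberg and M. Karliner, JHEP 07 (1998) 007.
16. P. Binétruy, G. Girardi and R. Grimm, hep-th/0005225.
17. D. J. Wallace and R. K. P. Zia, Ann. Phys. 92 (1975) 142; I. Jack and H. Osborn, Nucl. Phys. B343 (1990) 647.
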